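\documentclass[amsmath,amsfonts,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\scshape Proof\normalfont.}{\hfill$\Box$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{A Closed Formula for the Angular Eigenvalues of Dirac and Teukolsky Fields on a Rotating Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We solve the eigenvalue problem of the Chandrasekhar-Page angular equation in closed parametric form, for every half-integer azimuthal number and all complex values of $\mu=am$ and $\nu=a\omega$ with $\mu^2\neq\nu^2$. The solution is given by one explicit function $v(t,\gamma)$, a quotient of four bordered Fredholm determinants of the sine kernel. With $t^2=\nu^2-\mu^2$, the eigenvalues correspond bijectively to the roots $\gamma$ of $tv=\nu\pm\mu$, and they equal $\mp\frac{t}{2}\partial_t\log v$. The formula identifies the Painlev\'e III transcendents that carry the spectrum, and it determines when a monodromy eigenvalue is a true eigenvalue. We then prove that the lines $\mu=\pm\nu$ are the only algebraic curves along which an eigenvalue is an algebraic function. Finally, we show that the same kernel gives all eigenvalues of the angular Teukolsky equation, for every spin and every complex frequency $\omega\neq0$.
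\end{abstract}

\maketitle

\section{Introduction}

Consider a Dirac particle of mass $m$ and energy $\omega$ outside a Kerr-Newman black hole with rotation parameter $a$, and put $\mu:=am$, $\nu:=a\omega$. The angular part of its wave function satisfies the Chandrasekhar-Page equation \cite{Chandra}
\begin{equation}\label{CP}
S_1'=-QS_1+(\mu\cos\theta-\lambda)S_2,\qquad S_2'=QS_2+(\mu\cos\theta+\lambda)S_1,\qquad Q:=\frac{\kappa}{\sin\theta}+\nu\sin\theta ,
\end{equation}
where the azimuthal number $\kappa$ is a half-integer. We call $\lambda$ an \emph{eigenvalue} if \eqref{CP} has a nontrivial solution in $L^2((0,\pi),\C^2)$, and we write $A(\kappa;\mu,\nu)$ for the corresponding operator. Exchanging $S_1$ and $S_2$ reverses the signs of $\kappa$, $\nu$ and $\lambda$. We may therefore assume that $\kappa=k-\frac12$ with a positive integer $k$.

On the lines $\mu=\pm\nu$ the eigenvalues are roots of quadratic equations \cite{SFC,BSW}. Elsewhere they have been computed from power series and continued fractions \cite{SFC,BSW,DG}. Batic, Schmid \& Winklmeier \cite{BSW} proved that for real parameters they satisfy
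\begin{equation}\label{PDE}
(\mu-2\nu\lambda)\frac{\partial\lambda}{\partial\mu}+(\nu-2\mu\lambda)\frac{\partial\lambda}{\partial\nu}+2\kappa\mu+2\mu\nu=0 ,
\end{equation}
and that the characteristics of \eqref{PDE} obey a Painlev\'e III equation. They asked whether the eigenvalues have a closed expression for $\mu^2\neq\nu^2$, and they gave evidence that no algebraic one exists.

In this paper we give a closed expression and determine exactly where an algebraic one is possible. The expression is built from the operator
\begin{equation}\label{K}
(Kg)(z):=\int_{-1}^{1}\frac{\sinh t(z-y)}{z-y}\,g(y)\,\dd y .
\end{equation}
For imaginary $t$, this is a multiple of the sine kernel operator of random matrix theory. Let $K_\pm$ be its restrictions to even and odd functions, and set
\begin{equation}\label{tau}
e_i^\pm(z):=z^i\left(e^{tz}\pm(-1)^ie^{-tz}\right),\qquad
\tau_n^\pm(t,\gamma):=\det(1-\gamma K_\pm)\,\det\Big[\partial_z^j\big((1-\gamma K)^{-1}e_i^\pm\big)(1)\Big]_{i,j=0}^{n-1}.
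\end{equation}
These are entire functions of $(t,\gamma)$. Our main result states that the eigenvalues of one parity, for all $\mu^2\neq\nu^2$, are given by
\begin{equation}\label{main}
\nu+\mu=t\,v,\qquad \nu-\mu=\frac{t}{v},\qquad \lambda=-\frac{t}{2}\,\frac{\partial_t v}{v},
\qquad\text{where}\qquad
v(t,\gamma):=-\frac{\tau_k^+\,\tau_{k-1}^-}{\tau_k^-\,\tau_{k-1}^+}.
\end{equation}
For fixed $t$, each eigenvalue arises from exactly one $\gamma$. The other parity is obtained by changing the signs of $\mu$ and $\lambda$.

Section II introduces a class of entire functions attached to $K$ and relates it to the determinants \eqref{tau}. In Section III we prove \eqref{main} and locate the roots $\gamma$ for real parameters. In Section IV we show that the lines $\gamma=\mathrm{const}$ are the characteristics of \eqref{PDE}. The line $\gamma=0$ consists of those monodromy eigenvalues of \cite{BSW} which are true eigenvalues. In Section V we prove that an eigenvalue is never algebraic along an algebraic curve other than $\mu=\pm\nu$. Section VI treats the angular Teukolsky equation with spin $s$ and $t=a\omega$. Its eigenvalues turn out to be the numbers
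\begin{equation*}
\frac{t\,\partial_t^2\tau}{2\,\partial_t\tau}-t^2-s ,
\end{equation*}
evaluated at the zeros $\gamma$ of a determinant $\tau(t,\gamma)$ of the same kind as \eqref{tau}.

Several ingredients are classical. Jimbo, Miwa, M\^ori \& Sato \cite{JMMS} connected the sine kernel with an isomonodromic system, and Lemma \ref{Split} below is a scalar version of the Riemann-Hilbert description of its resolvent \cite{IIKS}. Bordering a determinant as in \eqref{tau} amounts to a Schlesinger transformation \cite{JM}. The closest earlier work on black holes is that of Carneiro da Cunha, Novaes and Cavalcante \cite{CN,CC}, who characterise the Teukolsky eigenvalues by conditions on the general Painlev\'e V tau function. Schmid \cite{Schmid} extended \eqref{PDE} to spheroidal equations. The new points here are that one classical kernel suffices for all these fields, including the massive Dirac field, and that the correspondence is a bijection without any genericity or smallness assumption.

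The formula \eqref{main} is parametric: for given $(\mu,\nu)$, one scalar equation has to be solved for $\gamma$. Its proof uses that $k$ is an integer, so it does not cover the unphysical real values of $\kappa$ admitted in \cite{BSW}. We also do not decide whether the eigenvalues at algebraic parameters are transcendental numbers.

\section{A class of entire functions associated to the sine kernel}

Let $t\in\C\setminus\{0\}$ and $\gamma\in\C$. On $\C\setminus[-1,1]$ we put
\begin{equation*}
\ell(z):=\int_{-1}^1\frac{\dd y}{z-y}=\log\frac{z+1}{z-1}.
\end{equation*}
An entire function is called divisible by a polynomial if the quotient is entire. We denote by $\M=\M(t,\gamma)$ the space of entire functions $g$ such that
\begin{equation}\label{Mdef}
g-\gamma Kg=q_+e^{tz}+q_-e^{-tz}\qquad\text{with polynomials } q_\pm .
\end{equation}

\begin{lemma}\label{Split}
An entire function $g$ belongs to $\M$ if and only if $g=g_++g_-$, where the functions $e^{\mp tz}g_\pm$ are holomorphic in $\C\setminus[-1,1]$ and meromorphic at $\infty$, and $\hat g:=g_+-\frac{\gamma}{2}\ell g$ is entire. In this case
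\begin{equation}\label{gpm}
g_\pm(z)=e^{\pm tz}\left(q_\pm(z)\pm\frac{\gamma}{2}\int_{-1}^1\frac{e^{\mp ty}g(y)}{z-y}\,\dd y\right).
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is entire, then so is $\int_{-1}^1 f(y)(z-y)^{-1}\dd y-\ell f$. Hence, for $g\in\M$, the functions \eqref{gpm} have the stated properties. Conversely, suppose that $g_\pm$ are given. Then $g_-+\frac\gamma2\ell g=g-\hat g$ is entire as well. The functions $q_\pm$ defined by \eqref{gpm} are thus entire and of polynomial growth, and adding the two equations \eqref{gpm} yields \eqref{Mdef}.
\end{proof}

Since $e^{2tz}$ is not meromorphic at $\infty$, the function $g$ determines $g_\pm$. If $g\neq0$, it therefore also determines $\gamma$. We write $\deg g_\pm=d$ if $e^{\mp tz}g_\pm$ behaves like a nonzero multiple of $z^d$ at $\infty$, and $\deg 0=-\infty$. If $g(-z)=\veps g(z)$ with a sign $\veps$, then $g_-(z)=\veps g_+(-z)$, and we call the common value of $\deg g_\pm$ the degree of $g$.

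By Lemma \ref{Split}, the space $\M$ is stable under multiplication by polynomials and under $(z^2-1)\partial_z$. These operations act on $g_+$ and $g_-$ separately. For $g,h\in\M$ we define
\begin{equation*}
[g,h]:=g_+h_--g_-h_+=\hat g\,h-g\,\hat h .
\end{equation*}
The two expressions show that $[g,h]$ is a polynomial, and that it is divisible by every polynomial which divides both $g$ and $h$. Cramer's rule gives
\begin{equation}\label{Cramer}
[g,h]\,f=[f,h]\,g+[g,f]\,h\qquad(f,g,h\in\M).
\end{equation}
The next lemma will place all our eigenfunctions in one of the spaces $\M$.

\begin{lemma}\label{Stokes}
Let $y'=\A(z)y$ be a $(2\times2)$ system with rational coefficients and rational Wronskian, whose only finite singularities are regular singular points at $\pm1$. Suppose that $\A$ is holomorphic at $\infty$, that $\A(\infty)$ has the eigenvalues $\pm t$, and that the formal solutions at $\infty$ are
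\begin{equation}\label{formal}
e^{\pm tz}z^{-d_\pm}\sum_{n\geq0}y_n^\pm z^{-n},\qquad y_0^\pm\neq0,
\end{equation}
with positive integers $d_\pm$. If there is an entire solution $y\neq0$, then both series converge near $\infty$, and $y=y_++y_-$ with nonzero multiples $y_\pm$ of the solutions \eqref{formal}. Moreover, there exists $\gamma\in\C$ such that $y_+-\frac\gamma2\ell y$ is meromorphic in $\C$, with poles at most at $\pm1$.
\end{lemma}

\begin{proof}
The monodromies around $1$ and $-1$ fix $y$ and have determinant $1$. Thus each of them adds a multiple of $y$ to every solution, and the monodromy at $\infty$ is unipotent and fixes $y$.

The formal monodromy is trivial. Hence the monodromy at $\infty$ is conjugate to the product of the two Stokes matrices, and its trace is $2+s_1s_2$, where $s_1,s_2$ are the Stokes multipliers. It follows that $s_1s_2=0$. Each vanishing multiplier makes one of the series \eqref{formal} convergent (see \cite{Sibuya} for these standard facts).

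Now $y$ is not a multiple of a convergent solution \eqref{formal}, for otherwise $e^{\mp tz}y$ would be entire and vanish at $\infty$. If only one multiplier were zero, the corresponding convergent solution would span the fixed line of the monodromy at $\infty$, and this line contains $y$. So $s_1=s_2=0$, and $y=y_++y_-$ with $y_\pm\neq0$.

The solution $y_+$ is single-valued in $\C\setminus[-1,1]$. Therefore it changes by $cy$ around $1$ and by $-cy$ around $-1$, with some $c\in\C$. For $\gamma:=-c/(\pi i)$, the function $y_+-\frac\gamma2\ell y$ is single-valued. It has moderate growth at $\pm1$, and so it is meromorphic.
\end{proof}

We turn to the determinants. Let $\mathcal H$ be the Hardy space of the disc $|z|<2$, or its subspace of even or of odd functions. The kernel of $K$ equals $\frac t2\int_{-1}^1e^{t\zeta(z-y)}\dd\zeta$. Hence $K$ is of trace class on $\mathcal H$ and is entire in $t$. Given exponential polynomials $e_0,\dots,e_{N-1}\in\mathcal H$ and bounded linear functionals $\delta=(\delta_0,\dots,\delta_{N-1})$, we consider the operator
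\begin{equation}\label{T}
T(g,x):=\Big(g-\gamma Kg-\sum_ix_ie_i,\ \delta g\Big)\qquad\text{on }\mathcal H\oplus\C^N .
\end{equation}
Its Fredholm determinant is
\begin{equation*}
\det T=\det(1-\gamma K)\,\det\big[\delta_j(1-\gamma K)^{-1}e_i\big],
\end{equation*}
and it vanishes if and only if $T$ has a nontrivial kernel. In our applications the $e_i$ are entire in $t$ and $\delta$ is independent of $t$, so $\det T$ is entire in $(t,\gamma)$.

Where $T$ is invertible we write $T^{-1}(f,0)=(\Gamma f,\Xi f)$. Then $\Gamma e_i=0$ and $(\Xi e_i)_j=0$ for $j\neq i$. If a dot denotes $\partial_t$, we have
\begin{equation}\label{trace}
\partial_t\log\det T=-\gamma\,\tr(\Gamma\dot K)-\sum_i(\Xi\dot e_i)_i,\qquad
\dot Kg=\frac12\sum_\pm e^{\pm tz}\int_{-1}^1e^{\mp ty}g(y)\,\dd y .
\end{equation}

The function $\tau_n^\veps$ in \eqref{tau} is $\det T$ for the functions of parity $\veps$, with $N=n$, $e_i=e_i^\veps$ and $\delta_jg=g^{(j)}(1)$. Let $\M_n^\veps$ be the space of all $g\in\M$ which have parity $\veps$ and degree at most $n$ and are divisible by $(z^2-1)^n$. By \eqref{gpm}, $\tau_n^\veps=0$ if and only if $\M_n^\veps$ contains a nonzero function of degree less than $n$.

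\begin{lemma}\label{Basis}
If $\tau_n^\veps\neq0$, then $\M_n^\veps$ is spanned by a function $G_n^\veps$ with
\begin{equation*}
(G_n^\veps)_+=e^{tz}\big(z^n+c_n^\veps z^{n-1}+\cdots\big),\qquad c_n^\veps=-\partial_t\log\tau_n^\veps,\qquad
\partial_z^nG_n^\veps(1)=\frac{\tau_{n+1}^\veps}{\tau_n^\veps}.
\end{equation*}
\end{lemma}

\begin{proof}
Take $G_n^\veps:=\Gamma e_n^\veps$. It spans $\M_n^\veps$, because this space has no nonzero element of smaller degree. The operator \eqref{T} for $n+1$ arises from the one for $n$ by adding a row and a column, and the last formula is its Schur complement.

It remains to evaluate \eqref{trace}. We have $\dot e_i^\veps=e_{i+1}^\veps$ and $\dot Kg=\frac12e_0^\veps\int e^{-ty}g\,\dd y$. For $n\geq1$, the only nonzero term is $-(\Xi e_n^\veps)_{n-1}=-c_n^\veps$. For $n=0$, the only term is $-\frac\gamma2\int e^{-ty}G_0^\veps\,\dd y$, which equals $-c_0^\veps$ by \eqref{gpm}.
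\end{proof}

\begin{lemma}\label{Zeros}
{\upshape(a)} If $\M_n^+$ and $\M_n^-$ both contain a function of degree $n$, then $\tau_n^+\tau_n^-\neq0$.

{\upshape(b)} For $t\neq0$, the functions $\tau_n^+$ and $\tau_n^-$ have no common zero. For $n\geq1$, neither have $\tau_n^\veps$ and $\tau_{n-1}^\veps$.
\end{lemma}

\begin{proof}
Let $g,h\in\M$ be nonzero, with parities $\veps,\veps'$ and degrees $d,d'$. Comparing leading terms, we find
\begin{equation}\label{exact}
\deg[g,h]=d+d'\qquad\text{if}\quad\veps(-1)^d\neq\veps'(-1)^{d'} .
\end{equation}

(a) The two given functions satisfy $[g,h]\neq0$. If $f\in\M_n^\pm$ has degree less than $n$, then $[f,h]$ and $[g,f]$ have degree less than $2n$ and are divisible by $(z^2-1)^n$. They vanish, and \eqref{Cramer} gives $f=0$.

(b) If $\tau_n^\veps=0$, there is a nonzero $g\in\M_n^\veps$ of degree $d<n$. Applying \eqref{exact} with $h=(z^2-1)g'$, we get $2d+2\geq2n$, so $d=n-1$. If also $\tau_n^{-\veps}=0$, then \eqref{exact} produces a polynomial of degree $2n-2$ divisible by $(z^2-1)^n$. If also $\tau_{n-1}^\veps=0$, it produces one of degree $2n-3$ divisible by $(z^2-1)^{n-1}$. Both are impossible.
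\end{proof}

By part (b), the numerator and the denominator of $v$ in \eqref{main} have no common zero for $t\neq0$. Thus $v$ is finite and nonzero precisely where all four determinants are nonzero.

\section{A closed formula for the eigenvalues}

Let $\alpha:=\nu-\mu$, $\beta:=\nu+\mu$ and $z:=\cos\theta$. The substitution
\begin{equation*}
S_1=\sin^\kappa\theta\,\sin\tfrac\theta2\;\big(p(z)+r(z)\big),\qquad S_2=\sin^\kappa\theta\,\cos\tfrac\theta2\;\big(p(z)-r(z)\big)
\end{equation*}
turns \eqref{CP} into
\begin{equation}\label{S}
(zp-r)'=\alpha zr-(\nu+\lambda+k-1)p,\qquad (zr-p)'=\beta zp-(\nu-\lambda+k-1)r .
\end{equation}
With $\Lambda:=\mu-\lambda$, this is equivalent to
\begin{equation}\label{S2}
p'=\alpha r+\frac{(\Lambda-k)zp-(\Lambda+k)r}{z^2-1},\qquad r'=\beta p+\frac{(\Lambda-k)p-(\Lambda+k)zr}{z^2-1}.
\end{equation}
According to \cite[Lemma 1]{BSW}, for any $(\mu,\nu)\in\C^2$ a number $\lambda$ is an eigenvalue if and only if \eqref{S} has a nontrivial entire solution.

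The Wronskian of \eqref{S2} is a multiple of $(z^2-1)^{-k}$. The residue matrices at $z=\pm1$ have the eigenvalues $0$ and $-k$, and $(1,\pm1)$ is an eigenvector for $-k$. In particular, a solution which is holomorphic at $z=1$ is unique up to a factor.

The reflection $(p(z),r(z))\mapsto(p(-z),-r(-z))$ preserves \eqref{S}. Hence one component of an entire solution is even and the other is odd. We call the eigenvalue \emph{even} or \emph{odd} according to the parity of $p$. The symmetry
\begin{equation}\label{swap}
(p,r,\mu,\lambda)\longmapsto(r,p,-\mu,-\lambda)
\end{equation}
exchanges the two classes. For real parameters and in the numbering of \cite{BSW}, the odd eigenvalues are $\lambda_1,\lambda_{-2},\lambda_3,\lambda_{-4},\dots$, as one sees from the polynomial solutions at $\mu=\nu=0$.

\begin{theorem}\label{Dirac}
Let $\kappa=k-\frac12$ with a positive integer $k$, let $(\mu,\nu)\in\C^2$ with $\mu^2\neq\nu^2$, and let $t$ be either square root of $\nu^2-\mu^2$. Then
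\begin{equation}\label{lam}
\gamma\longmapsto\lambda=-\frac t2\,\partial_t\log v=-\mu+t\,\partial_t\log\frac{\tau_{k-1}^+}{\tau_{k-1}^-}
\end{equation}
is a bijection from the set of roots of $t\,v(t,\gamma)=\nu+\mu$ onto the set of odd eigenvalues of $A(\kappa;\mu,\nu)$. The eigenfunction is given by
\begin{equation}\label{eigf}
p=\frac{G_k^-}{(z^2-1)^k},\qquad r=\frac{v\,G_k^+}{(z^2-1)^k}.
\end{equation}
Likewise, $\gamma\mapsto\frac t2\,\partial_t\log v$ is a bijection from the set of roots of $t\,v(t,\gamma)=\nu-\mu$ onto the set of even eigenvalues.
\end{theorem}

\begin{proof}
By \eqref{swap} it suffices to treat the odd eigenvalues.

First let $\gamma$ be a root, so that $\beta=tv$, $\alpha=t/v$, and the four determinants are nonzero. Put $\phi:=G_{k-1}^+$ and $\psi:=vG_{k-1}^-$. By Lemma \ref{Basis} and the definition of $v$, the sum $\phi+\psi$ vanishes to order at least $k$ at $z=1$. The same is then true of the odd function $z\phi+\psi$ and of the even function $z\psi+\phi$. They belong to $\M_k^-$ and $\M_k^+$, and their leading terms show that
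\begin{equation}\label{raise}
z\phi+\psi=G_k^-,\qquad z\psi+\phi=vG_k^+ .
\end{equation}
The next coefficients give
\begin{equation}\label{crel}
c_k^-=c_{k-1}^++v,\qquad c_k^+=c_{k-1}^-+\frac1v .
\end{equation}

Define entire functions $p,r$ by \eqref{eigf}. From \eqref{raise} we obtain $zp-r=\phi/(z^2-1)^{k-1}$ and $zr-p=\psi/(z^2-1)^{k-1}$. The function
\begin{equation*}
f:=(z^2-1)^k\big[(zp-r)'-\alpha zr\big]=(z^2-1)\phi'-2(k-1)z\phi-tz\,G_k^+
\end{equation*}
lies in $\M$, is odd, and is divisible by $(z^2-1)^k$. In $f_+$ the terms of order $z^{k+1}$ cancel, and
\begin{equation*}
f_+=-\big[t(c_k^+-c_{k-1}^+)+k-1\big]e^{tz}z^k+\cdots .
\end{equation*}
Therefore $f\in\M_k^-$, and $f$ is the multiple of $G_k^-$ with this leading term. The same argument applies to $\psi$, and we arrive at
\begin{equation*}
(zp-r)'=\alpha zr-\big[t(c_k^+-c_{k-1}^+)+k-1\big]p,\qquad
(zr-p)'=\beta zp-\big[t(c_k^--c_{k-1}^-)+k-1\big]r .
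\end{equation*}
By \eqref{crel}, the numbers $t(c_k^+-c_{k-1}^+)$ and $t(c_k^--c_{k-1}^-)$ add up to $tv+t/v=2\nu$. We may thus write them as $\nu+\lambda$ and $\nu-\lambda$. Then $(p,r)$ solves \eqref{S}, and $\lambda$ is an odd eigenvalue. Both expressions in \eqref{lam} follow from $c_n^\veps=-\partial_t\log\tau_n^\veps$ and \eqref{crel}. The map is injective, because $\lambda$ determines $p$ up to a factor and $(z^2-1)^kp$ determines $\gamma$.

Conversely, let $(p,r)$ be a nontrivial entire solution with odd $p$. The formal solutions of \eqref{S2} at $\infty$ begin with $e^{\pm tz}z^{-k}(1,\pm u)$, where $u:=\beta/t$. Hence Lemma \ref{Stokes} applies and provides a number $\gamma$. We normalise the solution so that $p_+=e^{tz}z^{-k}(1+\cdots)$.

The meromorphic vector $(p_+,r_+)-\frac\gamma2\ell\,(p,r)$ solves \eqref{S2} up to an inhomogeneous term with at most simple poles. If it has a pole of order $n\geq1$ at $\pm1$, its leading coefficient is an eigenvector of the residue matrix for the eigenvalue $-n$. Thus $n=k$, and that coefficient is a multiple of $(1,\pm1)$. Lemma \ref{Split} now shows that
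\begin{equation*}
(z^2-1)^kp\in\M_k^-,\quad (z^2-1)^kr\in\M_k^+,\quad (z^2-1)^{k-1}(zp-r)\in\M_{k-1}^+,\quad (z^2-1)^{k-1}(zr-p)\in\M_{k-1}^- ,
\end{equation*}
and these functions have the degrees $k,k,k-1,k-1$. By Lemma \ref{Zeros}(a) the four determinants are nonzero, and the functions equal $G_k^-$, $uG_k^+$, $G_{k-1}^+$ and $uG_{k-1}^-$.

The sum of the last two is $(z^2-1)^{k-1}(z-1)(p+r)$, which vanishes to order at least $k$ at $z=1$. By Lemma \ref{Basis} this means that
\begin{equation*}
\frac{\tau_k^+}{\tau_{k-1}^+}+u\,\frac{\tau_k^-}{\tau_{k-1}^-}=0,
\end{equation*}
that is, $u=v(t,\gamma)$. So $\gamma$ is a root and $(p,r)$ is the solution \eqref{eigf}. Since $p$ and $r$ determine $\lambda$ through \eqref{S}, the eigenvalue is \eqref{lam}.
\end{proof}

For real parameters the roots are easy to locate.

\begin{corollary}\label{Real}
Let $(\mu,\nu)$ be real and $\mu^2\neq\nu^2$. In the variable $x:=t\gamma$, the poles of $v$ and the roots of $tv=\nu\pm\mu$ are real and simple. Each of the two equations has exactly one root between any two consecutive poles.
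\end{corollary}

\begin{proof}
Fix $t$ with real $t^2$, and let $h(x):=t\,v(t,x/t)$. If $h(x)$ is real and nonzero, then $x$ belongs to an eigenvalue for real parameters. The operator is then self-adjoint, and the eigenfunction can be taken real. The kernel of $K/t$ is real. Hence \eqref{Mdef} holds for $g=(z^2-1)^kp$ with $\bar x$ as well as with $x$, and so $x$ is real.

Every nonzero real value is attained by $h$, which is therefore real on the real axis. By the open mapping theorem, $h$ has no zeros or poles off that axis either. Thus $\mathrm{Im}\,h$ has constant sign in the upper half-plane. Such a function has simple real poles, and between them it is monotone with nonvanishing derivative.
\end{proof}

\section{Characteristic curves and monodromy eigenvalues}

Let $\Omega$ be the set of all $(t,\gamma)$ with $t\neq0$ and $v\neq0,\infty$. On $\Omega$ we regard $\mu$, $\nu$, $\lambda$ as the holomorphic functions \eqref{main}.

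\begin{corollary}\label{Char}
The lines $\gamma=\mathrm{const}$ are characteristic curves of \eqref{PDE}, and $t\mapsto v(t,\gamma)$ solves the Painlev\'e III equation
\begin{equation}\label{PIII}
t\,v\,v''-t(v')^2+v\,v'-2\kappa(v^2-1)v-t(v^4-1)=0 .
\end{equation}
For fixed $t\neq0$, the odd eigenvalues over the hyperbola $\nu^2-\mu^2=t^2$ form a single irreducible analytic curve. It has infinitely many points over each $(\mu,\nu)$.
\end{corollary}

\begin{proof}
From \eqref{main} we get $t\,\partial_t\mu=\mu-2\nu\lambda$ and $t\,\partial_t\nu=\nu-2\mu\lambda$. Near a point with real $(\mu,\nu)$, the eigenvalue is a holomorphic solution of \eqref{PDE} \cite[Theorem 1]{BSW}. There the chain rule gives $t\,\partial_t\lambda=-2\kappa\mu-2\mu\nu$. This identity extends to the connected set $\Omega$, and it is equivalent to \eqref{PIII}.

The operator $A(\kappa;\mu,\nu)$ commutes with the reflection $(S_1,S_2)(\theta)\mapsto(S_2,S_1)(\pi-\theta)$, which defines the parity. On each parity subspace it is a bounded perturbation of a self-adjoint operator with Hilbert-Schmidt inverse. By Keldysh's theorem \cite[Chap. V, \S\,10]{GK}, the root vectors of such an operator are complete. Hence there are infinitely many odd eigenvalues. In particular, the slice of $\Omega$ at $t$ is nonempty, so it is the complement of a discrete subset of $\C$. By Theorem \ref{Dirac}, this connected set parametrises the curve.
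\end{proof}

For $\mu^2\neq\nu^2$, a number $\lambda$ is a \emph{monodromy eigenvalue} in the sense of \cite[Sec. V]{BSW} if every solution of \eqref{S} becomes entire after multiplication by $(z^2-1)^k$. These numbers are the roots of a polynomial of degree $2k-1$ in $\lambda$. It was shown in \cite{BSW} that they are not eigenvalues near $\mu=\nu=0$. The global answer is as follows.

\begin{corollary}\label{Mono}
An eigenvalue with $\mu^2\neq\nu^2$ is a monodromy eigenvalue if and only if its parameter $\gamma$ is zero. Up to the symmetry \eqref{swap}, the two spectra therefore meet exactly on the curve \eqref{main} with
\begin{equation*}
\tau_n^\pm(t,0)=\det\big[\partial_z^je_i^\pm(1)\big]_{i,j=0}^{n-1} .
\end{equation*}
Along this curve the eigenvalue and the eigenfunction are elementary functions of $t$ and $z$.
\end{corollary}

\begin{proof}
The solutions $(p,r)$ and $(p_+,r_+)$ form a fundamental system, and $(z^2-1)^k\big[(p_+,r_+)-\frac\gamma2\ell\,(p,r)\big]$ is entire. Hence $(z^2-1)^k(p_+,r_+)$ is entire if and only if $\gamma=0$. In that case $\M$ consists of exponential polynomials.
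\end{proof}

\begin{remark}\upshape
For $\kappa=\frac12$ we have $v(t,0)=-\coth t$. The monodromy eigenvalue $\lambda=-\mu$ is thus a true eigenvalue on the curve
\begin{equation*}
\nu+\mu=-t\coth t,\qquad \nu-\mu=-t\tanh t ,
\end{equation*}
with $p=(z\cosh tz-\coth t\,\sinh tz)/(z^2-1)$. This curve contains real points, so the statement at the end of \cite[Sec. IV]{BSW} that $-\mu$ is never an eigenvalue must be understood generically. Special-function solutions of \eqref{PIII} are discussed in \cite{Kr}. Corollary \ref{Mono} says which monodromy eigenvalues also satisfy the boundary conditions.
\end{remark}

\section{Algebraic curves of eigenvalues}

We now show that no further algebraic formulas exist, even along curves in the parameter plane. The proof uses an integral equation for the eigenfunctions. Put
\begin{equation*}
(\F f)(z):=\int_{-1}^1e^{tzy}f(y)\,(1-y^2)^{k-1}\,\dd y .
\end{equation*}

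\begin{lemma}\label{Dual}
Let $(p,r)\neq0$ be an entire solution of \eqref{S}, where $t^2=\alpha\beta\neq0$, and let $u:=\beta/t$. Then there is a constant $\chi\neq0$ with
\begin{equation}\label{inteq}
p=\chi\,\F(p-yr),\qquad r=\chi u\,\F(yp-r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\check p:=\F(p-yr)$ and $\check r:=u\,\F(yp-r)$. Then $\check p'-\alpha\check r=t\,\F((1-y^2)r)$ and $\check r'=\beta\,\F(y(yp-r))$. An integration by parts gives
\begin{equation*}
z(\check p'-\alpha\check r)-\check r'+(\nu+\lambda+k)\check p
=\F\big((y^2-1)r'+2kyr-\beta y(yp-r)+(\nu+\lambda+k)(p-yr)\big).
\end{equation*}
The argument of $\F$ vanishes by \eqref{S2}. So $(\check p,\check r)$ satisfies the first equation in \eqref{S}, and the second follows from \eqref{swap}. This solution is entire, and it is nonzero because $\F$ is injective. Hence it is a multiple of $(p,r)$.
\end{proof}

Integral equations of this type are classical for scalar equations of Heun type \cite{LW}. For systems they reflect the duality of Harnad \cite{Harnad}.

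\begin{theorem}\label{Curves}
Let $\kappa$ be a half-integer and let $Z\subset\C^3$ be an irreducible algebraic curve. Suppose that $\lambda$ is an eigenvalue of $A(\kappa;\mu,\nu)$ for all $(\mu,\nu,\lambda)$ in a nonempty open subset of $Z$, in the Euclidean topology. Then $\mu=\nu$ on $Z$, or $\mu=-\nu$ on $Z$.
\end{theorem}

\begin{proof}
The solution of \eqref{S2} which is holomorphic at $z=1$ and has the value $(\Lambda+k,\Lambda-k)$ there is entire in the parameters. The even eigenvalues are the zeros of its component $r(0)$, and the odd ones are the zeros of $p(0)$. One of these two functions vanishes on all of $Z$. By \eqref{swap} we may assume that $Z$ consists of even eigenvalues.

Suppose that $t^2=\nu^2-\mu^2$ is a nonzero constant on $Z$. Then $Z$ contains the whole irreducible curve of even eigenvalues described by Corollary \ref{Char} and \eqref{swap}. That curve has infinitely many points over every point of the hyperbola, which is impossible for an algebraic curve.

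It remains to exclude that $t^2$ is nonconstant. In this case $Z$ has a branch on which $\mu,\nu,\lambda,t$ are meromorphic functions of a parameter $\xi$, and $t$ has a pole at $\xi=0$. We choose $\xi_0<1$ such that they are holomorphic, with $t\neq0$, for $0<|\xi|\leq\xi_0$. We normalise the eigenfunction by $p(0)=1$, $r(0)=0$. Then $p$, $r$ and the constant $\chi$ of Lemma \ref{Dual} depend holomorphically on $\xi\neq0$. Below, $C$ denotes positive constants independent of $n$ and $\xi$.

\emph{Step 1: pole orders.} Let $f$ be rational in $z$ with coefficients meromorphic in $\xi$. We denote by $d(f)$ the order of its pole at $\xi=0$ for generic $z$. For a polynomial in $z$ this is the largest pole order of a coefficient, and always $d(f')\leq d(f)$.

Let $\A$ be the matrix of \eqref{S2}. Eliminating $r$, we get
\begin{equation}\label{scalar}
p''=B_1p'+B_0p,\qquad B_1=\frac{\A_{12}'}{\A_{12}}-\frac{2kz}{z^2-1},
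\end{equation}
with a rational function $B_0$. Here $d(B_1)\leq0$. Put $\rho:=\max\{0,\frac12d(B_0)\}$. By induction, \eqref{scalar} gives $p^{(n)}=U_np+V_np'$ with $d(U_n)\leq n\rho$ and $d(V_n)\leq(n-1)\rho$. Since $r=(p'-\A_{11}p)/\A_{12}$, it follows that the matrices $\A_n$ defined by
\begin{equation*}
\A_0=I,\qquad\A_{n+1}=\A_n'+\A_n\A,
\end{equation*}
which express the $n$-th derivative of $(p,r)$ in terms of $(p,r)$, have entries with $d\leq n\rho+C$.

The entries of $(z^2-1)^n\A_n$ are polynomials of degree at most $2n$. Hence the same bound holds for $\A_n(0)$ and $\A_n(\infty)$. For even $n$ we have $\A_n(\infty)=t^nI$, and so $\rho\geq d(t)>0$. Put $\sigma:=\rho-d(t)$, so that $0\leq\sigma<\rho$.

Let $\varphi$ be either of the functions $\chi(p-zr)$ and $\chi(zp-r)$. By \eqref{inteq}, its $n$-th moment with respect to the weight $(1-y^2)^{k-1}$ is $t^{-n}p^{(n)}(0)$ or $u^{-1}t^{-n}r^{(n)}(0)$, respectively. This moment is therefore meromorphic in $\xi$, with a pole of order at most $n\sigma+C$.

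\emph{Step 2: an upper bound.} Expand $\varphi=\sum_nb_n(\xi)\Pi_n(z)$ in the orthonormal Gegenbauer polynomials for this weight. The coefficient $b_n$ is a combination of the moments of order at most $n$, so its pole has order at most $n\sigma+C$.

On the circle $|\xi|=\xi_0$, equation \eqref{inteq} gives $|\varphi(z)|\leq Ce^{C|z|}$. Subtracting the Taylor polynomial of degree $n-1$, which is orthogonal to $\Pi_n$, we find $|b_n|\leq C^{n+1}/n!$ on that circle. The maximum principle then yields
\begin{equation*}
|b_n(\xi)|\leq\frac{C^{n+1}}{n!}\,|\xi|^{-n\sigma-C}\qquad(0<|\xi|\leq\xi_0).
\end{equation*}
We have $|\Pi_n(z)|\leq C^{n+1}$ for $|z|\leq4$, and $(z^2-1)p=z(zp-r)-(p-zr)$. Consequently, $f:=\chi p$ satisfies
\begin{equation}\label{upper}
\max_{|z|\leq4}|f|\leq C|\xi|^{-C}\exp\big(C|\xi|^{-\sigma}\big).
\end{equation}

\emph{Step 3: the contradiction.} Since $d(B_0)=2\rho$, there is a fixed closed disc in $|z|<1$ on which $|B_1|\leq C$ and $|B_0|\geq|\xi|^{-2\rho}/C$ for small $\xi$. We apply Cauchy's estimates to the identity $f=(f''-B_1f')/B_0$ on concentric subdiscs. They show that the maximum of $|f|$ is at least halved whenever the radius is reduced by $C|\xi|^\rho$.

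Repeating this step, we gain a factor $\exp(-|\xi|^{-\rho}/C)$ on the disc of half the radius. Hadamard's three circles theorem, together with \eqref{upper} and $\sigma<\rho$, now gives
\begin{equation*}
\max_{[-1,1]}|f|\leq\exp\big(-|\xi|^{-\rho}/C\big)\qquad\text{for small }\xi .
\end{equation*}
By Step 1, the moments of $(1-y^2)^kf$ are meromorphic in $\xi$. As they decay faster than any power of $\xi$, they all vanish. Hence $f=0$, in contradiction to $f(0)=\chi\neq0$.
\end{proof}

\begin{remark}\upshape
The two exceptional lines do occur, by \cite[Theorem 2]{BSW}. Theorem \ref{Curves} excludes an algebraic formula for a massless field, for a fixed ratio $\omega/m\neq\pm1$, and under any other algebraic constraint on $(\mu,\nu)$. In particular, no eigenvalue is an algebraic function of both variables, as was expected in \cite[Sec. VI]{BSW}.
\end{remark}

\section{The angular Teukolsky equation}

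Let the spin $s$ and the azimuthal number $\kappa$ be both integers or both half-integers, and let $t=a\omega\neq0$. The spin-weighted spheroidal equation is \cite{BCC}
\begin{equation}\label{Teuk}
\big((1-z^2)S'\big)'+\left(t^2z^2-2stz+s+E-\frac{(\kappa+sz)^2}{1-z^2}\right)S=0 .
\end{equation}
For $s=0$ and $t^2=\nu^2-\mu^2$, it also governs massive scalar fields. We put
\begin{equation*}
k_\pm:=|\kappa\pm s|,\qquad L:=\max\{|\kappa|,|s|\},\qquad n_\pm:=L\mp s,\qquad w:=(z-1)^{k_+}(z+1)^{k_-}.
\end{equation*}
The numbers $k_\pm$ and $n_\pm$ are nonnegative integers, and $N:=k_++k_-=n_++n_-=2L$.

A number $E$ is an eigenvalue if \eqref{Teuk} has a solution $S=(1-z)^{k_+/2}(1+z)^{k_-/2}\eta$ with an entire function $\eta\neq0$. In terms of $g:=w\eta$, the equation reads $\mathcal Lg=-Eg$, where
\begin{equation*}
\mathcal L:=(1-z^2)\partial_z^2+\big[k_+-k_-+(2L-2)z\big]\partial_z+t^2z^2-2stz+s(s+1)-L(L-1).
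\end{equation*}
We define $\tau=\tau_{s,\kappa}(t,\gamma)$ as the determinant of the operator \eqref{T} on the full Hardy space. The $e_i$ are the $N$ functions $z^ie^{\pm tz}$ with $0\leq i<n_\pm$. The $\delta_j$ are the $N$ functionals $g^{(j)}(\pm1)$ with $0\leq j<k_\pm$.

\begin{theorem}\label{Spin}
Let $t\in\C\setminus\{0\}$. At every zero $\gamma$ of $\tau_{s,\kappa}(t,\cdot)$ we have $\partial_t\tau\neq0$, and
\begin{equation}\label{E}
\gamma\longmapsto E=\frac{t\,\partial_t^2\tau}{2\,\partial_t\tau}-t^2-s
\end{equation}
is a bijection from the set of these zeros onto the set of eigenvalues of \eqref{Teuk}.
\end{theorem}

\begin{proof}
The kernel of $T$ can be identified with the space $\mathcal N$ of all $g\in\M$ which are divisible by $w$ and satisfy $\deg g_\pm<n_\pm$. We first establish a bijection and then compute $E$.

\emph{Step 1: from eigenvalues to zeros.} The equation for $\eta$ has the exponents $0$ and $-k_\pm$ at $z=\pm1$. Its formal solutions at $\infty$ begin with $e^{\pm tz}z^{-1-L\mp s}$. If $E$ is an eigenvalue, Lemma \ref{Stokes} therefore applies to $(\eta,\eta')$, and the poles of $\eta_+-\frac\gamma2\ell\eta$ have order at most $k_\pm$. Hence $g=w\eta\in\M$ and $\deg g_\pm=n_\pm-1$, so that $\tau(t,\gamma)=0$. The eigenfunction is unique up to a factor, and so $E$ determines $\gamma$.

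\emph{Step 2: from zeros to eigenvalues.} Let $0\neq g\in\mathcal N$. If one of $g_\pm$ were zero, then $g$ would be an exponential times a polynomial of degree less than $N$. This is impossible, since $w$ divides $g$. Thus $[g,(z^2-1)g']$ has the exact degree $\deg g_++\deg g_-+2$. It is divisible by $w$, which forces $\deg g_\pm=n_\pm-1$. As this holds for every nonzero element, $\mathcal N$ is one-dimensional.

The operator $\mathcal L$ preserves divisibility by $w$, because the equation for $\eta$ has polynomial coefficients. Moreover,
\begin{equation*}
\mathcal L(\ell g)-\ell\,\mathcal Lg=4g'+2\left(\frac{k_+}{1-z}-\frac{k_-}{1+z}\right)g
\end{equation*}
is entire, and so $\mathcal Lg\in\M$ by Lemma \ref{Split}. We normalise $g$ by
\begin{equation*}
g_+=e^{tz}z^{n_+-1}\big(1+b_+z^{-1}+\cdots\big),\qquad g_-=y\,e^{-tz}z^{n_--1}\big(1+b_-z^{-1}+\cdots\big),\qquad y\neq0 .
\end{equation*}
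A direct computation gives
\begin{equation*}
\frac{\mathcal Lg_+}{g_+}\to t^2+t(2b_++k_+-k_-),\qquad \frac{\mathcal Lg_-}{g_-}\to t^2-t(2b_-+k_+-k_-)+2s\qquad(z\to\infty).
\end{equation*}
Hence $\mathcal Lg\in\mathcal N$, and $\mathcal Lg=-Eg$ with an eigenvalue $E$. This construction is inverse to that of Step 1. Both limits equal $-E$, and their mean gives
\begin{equation}\label{Eb}
E=t(b_--b_+)-t^2-s .
\end{equation}

\emph{Step 3: the formula.} Fix $\gamma$, and let $t_0\neq0$ be a zero of $\tau(\cdot,\gamma)$.

We claim that $\tau(\cdot,\gamma)$ does not vanish identically. Replace the $e_i$ by the solutions of $(\partial_z-t)^{n_+}(\partial_z+t)^{n_-}e=0$ of the form $z^i+O(z^N)$, $0\leq i<N$. For $t\neq0$ this is only a change of basis. At $t=0$ we have $K=0$, and the new operator is invertible by Hermite interpolation. So $\tau\neq0$ for small $t\neq0$.

Consequently, $G^\pm:=\Gamma(z^{n_\pm}e^{\pm tz})$ is meromorphic in $t$. It lies in $\M(t,\gamma)$, is divisible by $w$, and satisfies
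\begin{equation*}
(G^\pm)_\pm=e^{\pm tz}\big(z^{n_\pm}+c_\pm z^{n_\pm-1}+\cdots\big),\qquad\deg(G^\pm)_\mp<n_\mp .
\end{equation*}
We evaluate \eqref{trace} as in Lemma \ref{Basis}, now with $\partial_t(z^ie^{\pm tz})=\pm z^{i+1}e^{\pm tz}$. The terms containing $e^{\pm tz}$ contribute $\mp c_\pm$. If $n_\pm\geq1$, this comes from the sum in \eqref{trace}; if $n_\pm=0$, it comes from the trace. Thus $\partial_t\log\tau=c_--c_+$. Further, $[G^+,G^-]=w$, and therefore $c_++c_-=k_--k_+$. It follows that
\begin{equation}\label{cplus}
c_+=\tfrac12\big(k_--k_+-\partial_t\log\tau\big).
\end{equation}

In particular, $c_+$ has a simple pole at $t_0$. The leading Laurent coefficient of $G^+$ at $t_0$ lies in $\mathcal N$, and by Step 2 its coefficient of $z^{n_+-1}e^{tz}$ is nonzero. So the pole of $G^+$ is simple too. The function $\Phi:=G^+/c_+$ is thus holomorphic at $t_0$, where it equals the function $g$ of Step 2. With $\sigma:=1/c_+$ we have
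\begin{equation*}
\Phi_+=e^{tz}\big(\sigma(t)z^{n_+}+z^{n_+-1}+\cdots\big),\qquad\Phi_-=e^{-tz}\big(y(t)z^{n_--1}+\cdots\big).
\end{equation*}
By Lemma \ref{Split}, the $t$-derivatives of $\Phi$ lie in $\M$, and they are divisible by $w$. From now on everything is evaluated at $t_0$, where $\sigma=0$.

The function $\Psi:=\dot\Phi+zg$ has
\begin{equation*}
\Psi_+=e^{tz}\big((\dot\sigma+2)z^{n_+}+2b_+z^{n_+-1}+\cdots\big),\qquad\Psi_-=e^{-tz}\big(\dot y\,z^{n_--1}+\cdots\big).
\end{equation*}
The bracket $[g,\Psi]$ has degree less than $N$ and is divisible by $w$, so it vanishes. This gives $\dot\sigma=-2$. By \eqref{cplus}, the zero $t_0$ of $\tau$ is therefore simple. Moreover, $\Psi\in\mathcal N$, so $\Psi=2b_+g$ and $\dot y=2b_+y$.

Next, $\Theta:=\ddot\Phi-z^2g$ has
\begin{equation*}
\Theta_+=e^{tz}\big(-4z^{n_++1}+\ddot\sigma z^{n_+}+\cdots\big),\qquad\Theta_-=e^{-tz}\big(-2\dot y\,z^{n_-}+\cdots\big).
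\end{equation*}
Hence
\begin{equation*}
[g,\Theta]=4y\,z^N+y\,(4b_--4b_+-\ddot\sigma)\,z^{N-1}+\cdots .
\end{equation*}
This polynomial must be $4yw$, and so $4(b_--b_+)=\ddot\sigma+4(k_--k_+)$. On the other hand, expanding \eqref{cplus} at the simple zero $t_0$ gives $\ddot\sigma=2\ddot\tau/\dot\tau-4(k_--k_+)$. We conclude that $b_--b_+=\ddot\tau/(2\dot\tau)$, and \eqref{Eb} becomes \eqref{E}.
\end{proof}

\begin{remark}\upshape
For $s=\kappa=0$ we have $\tau=\det(1-\gamma K)$, and Step 2 reduces to the commutation property used by Slepian \& Pollak \cite{SP}. The principle that accessory parameters can be read off at the zeros of a tau function appears in \cite{BGG,LN}.

For $s=0$, splitting into even and odd functions shows that $\tau_{0,n}$ is a constant multiple of $\tau_n^+\tau_n^-$. Thus the massive Dirac spectrum for the azimuthal number $\kappa$ is determined by the same determinants as the scalar spectra for the two neighbouring numbers $\kappa\pm\frac12$.
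\end{remark}

\section*{Appendix}

The following examples are illustrations and are not used in the proofs.

\subsection{A numerical example}

Let $\kappa=\frac12$ and $(\mu,\nu)=(0.25,0.75)$, so that $t=1/\sqrt2$. The three eigenvalues of $K$ of largest modulus are approximately $1.4970$, $-0.0834$ and $0.0007$. In this case
\begin{equation*}
v=-\frac{\big((1-\gamma K)^{-1}\cosh tz\big)(1)}{\big((1-\gamma K)^{-1}\sinh tz\big)(1)} ,
\end{equation*}
and the first root of $tv=1$ beyond the pole at $\gamma\approx0.668$ is $\gamma\approx1.374$. There $t\,\partial_t\log\tau_0^+\approx2.168$ and $t\,\partial_t\log\tau_0^-\approx0.321$. Formula \eqref{lam} gives $\lambda\approx1.597$, in agreement with the value $\lambda_1=1.59745$ in \cite[Appendix B]{BSW}.

\subsection{Small values of $t$}

Let $s=\kappa=0$. The two leading eigenvalues of $K$ are $2t+\frac29t^3+O(t^5)$ and $-\frac29t^3+O(t^5)$, and the others are $O(t^5)$. At the first zero of $\tau$, formula \eqref{E} gives
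\begin{equation*}
E=\tfrac13t^2+\tfrac13t^2-t^2+O(t^4)=-\tfrac13t^2+O(t^4).
\end{equation*}
This agrees with first-order perturbation theory for \eqref{Teuk}.

\end{document}
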